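# A short proof of the multiple-testing guarantees for detecting rotated templates in Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mor Waknin and Shkolnisky proved that greedy peak selection, followed by a Bonferroni or Benjamini–Hochberg (BH) threshold, locates rotated templates in stationary Gaussian noise with asymptotic error control. They also proved that the logarithmic signal strength it requires has optimal order. We give a shorter and more elementary proof of these results, including the nonasymptotic bounds and the absolute continuity theorem that calibrates the thresholds. No hypothesis is strengthened.

## 1. Previous results and what is new

Multiple testing of peaks was developed in [3, 4]. The greedy procedure studied here comes from Mor Waknin et al. [2]. Their guarantees use a conservative test value and require the signal energy to grow faster than the image volume. They left open the continuity of the natural test value.

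The best known results, and the only proofs of the detection guarantees at this strength that we know of, are due to Mor Waknin and Shkolnisky [1]. Parts (a)–(e) of the theorem below contain, in order, their Theorem 3.2, Proposition 3.5 with Corollary 3.6, Proposition 3.7 with Corollary 3.8, Proposition 3.10, and Proposition 3.12.

Our contribution is the proof. It replaces the four heaviest steps of [1].

| Step | Proof in [1] | Proof here |
|---|---|---|
| Absolute continuity | Gaussian Radon measures, the seminorm theorem of [5], and a small-ball argument | Strong convexity in one real variable |
| BH power | Chains of blocked objects, bounds on their lengths, a packing bound for each group of chains, and a weighted charging inequality | One scalar recursion |
| False discovery rate | Two separate arguments; the ergodic one uses Gaussian mixing theory to pass to a lattice, then Pólya's theorem | One pathwise inequality for both cases; a volume comparison removes the lattice |
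| Lower bound | A sufficiency reduction to a sequence model, conversion of the procedure, and a posterior calculation under a block prior from [6] | Move one object to an empty site and apply Hölder's inequality |

We keep several ideas from [1] and prove them again: the geometric observations in Lemmas 1 and 2, the deduction of (b), the geometric grid of levels in (d), and the example in (e).

Conditioning along one Gaussian direction is the classical stratification method [7]. General density theorems for Gaussian suprema appear in [5, 8, 9]; we use none of them. Beyond elementary analysis and probability, we use only the Borell–TIS inequality, the mean ergodic theorem and Kolmogorov's continuity criterion. The proof in [1] also uses these tools.

## 2. Setting and theorem

**Model.** Write $|\cdot|$ for the sup norm on $\mathbb R^d$, and $\|\cdot\|$ for Euclidean and $L^2$ norms. Let $Q_L=\{|t|\le L/2\}$. Fix $B>0$ and $0<\delta\le 2B$, and put
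$$R=B+\delta/2\ \ge\ \delta .$$
In the notation of [1], $R=r/2$.

Fix finitely many templates $u_\ell$ of unit $L^2$ norm, and orthonormal functions $\psi_1,\dots,\psi_m$. All are real and supported in the Euclidean ball of radius $B/2$ about $0$. Let $P$ be the orthogonal projection onto $\mathcal V=\operatorname{span}\{\psi_j\}$.

We observe $y=x+z$ on $Q_{L+B}$. The noise $z$ is a jointly measurable, centered, stationary Gaussian field with a fixed law. The signal is
$$x=\sum_{i=1}^N x_i,\qquad x_i(t)=b_i\,u_{\ell_i}\bigl(O_i^{-1}(t-\tau_i)\bigr),$$
where $N\ge1$, $b_i>0$, $O_i\in SO(d)$ and $\tau_i\in Q_L$. These parameters are deterministic and may depend on $L$.

Put $a_i=\|P[x_i(\tau_i+\cdot)]\|$. Label the objects so that $a_1\ge\dots\ge a_N$, and let $a=a_N$. The *detection cube* of object $i$ is $\Delta_i=\{|t-\tau_i|<\delta/2\}$.

**Scores.** For a locally square integrable $g$, define
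$$X^g(t)=\Bigl(\int g(s)\psi_j(s-t)\,ds\Bigr)_{j\le m},\qquad S^g(t)=\|X^g(t)\|^2 .$$
Set
$$Z(s)=\max_{|t-s|\le R/2}S^z(t),\qquad Z=Z(0),\qquad p(v)=\mathbb P(Z>v),\qquad \eta=\mathbb EZ .$$
The *cells* are those cubes $Rj+[0,R)^d$, $j\in\mathbb Z^d$, that meet $Q_L$. Their number is $M\sim(L/R)^d$. Let $U(v)$ count the cells on whose closure $\max S^z\ge v$.

**Procedure.** Choose a maximizer $t$ of $S^y$ on $Q_L$ and delete $\{s:|s-t|<R\}$. Repeat on the remainder until nothing is left, breaking ties measurably. The chosen points are the *candidates*, and $p(S^y(t))$ is the *test value* of a candidate $t$.

Reporting *at level* $c\in(0,1)$ means reporting the candidates with
$$S^y(t)\ge v_c:=\inf\{v:p(v)\le c\}.$$
Fix $\alpha\in(0,1)$. Bonferroni reports at level $\alpha/M$. BH reports at level $\alpha k/M$, where $k$ is the largest $j\ge0$ such that at least $j$ candidates have test value at most $\alpha j/M$. It reports nothing if $k=0$.

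**Errors.** Let $V$ count the reports outside $\bigcup_i\Delta_i$, and let $D$ count the cubes $\Delta_i$ containing no report. Define
$$\mathrm{FWER}=\mathbb P(V\ge1),\qquad \mathrm{Power}=1-\frac{\mathbb ED}{N},$$
$$\mathrm{FDP}=\frac{V}{\max(\#\text{reports},1)},\qquad \mathrm{FDR}=\mathbb E\,\mathrm{FDP}.$$

**Hypotheses.**

- **(Nd)** $\operatorname{Cov}X^z(0)\neq0$. (In [1] this matrix is assumed positive definite.)
- **(Sep)** $|\tau_i-\tau_j|>B+3\delta/2=R+\delta$ for $i\ne j$.
- **(Loc)** $\mathcal V$ is rotation invariant. There are a constant $\rho>0$, independent of $L$, and points $q_i\in\Delta_i\cap Q_L$ such that $S^x(q_i)-S^x(t)\ge\rho a_i^2$ for every $t$ in
$$\mathcal C_i=Q_L\setminus\Bigl(\bigcup_{j<i}\{|t-\tau_j|<B\}\ \cup\ \bigcup_{j\ge i}\Delta_j\Bigr).$$
- **(Var)** For some constant $C_{\rm var}$, we have $\operatorname{Var}U(v)\le C_{\rm var}Mp(v)$ for all $L$ and $v$.

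Under (Loc), define
$$\kappa=\max_{\ell:\,Pu_\ell\ne0}\|Pu_\ell\|^{-1},\qquad \gamma=\min\Bigl\{\frac12,\frac{\rho}{6\kappa}\Bigr\},\qquad \Gamma=\frac2{\gamma^2},$$
with $\kappa=1$ if every $Pu_\ell$ vanishes.

**Theorem.** *In (a)–(d), assume (Nd).*

**(a)** *The law of $Z$ is absolutely continuous.*

**(b)** *Assume (Sep) and (Loc), and put $\varepsilon_L=Mp(2a^2/\Gamma)$. Then Bonferroni has $\mathrm{FWER}\le\min\{1,\alpha+\varepsilon_L\}$. If $\varepsilon_L\le\alpha$, both rules have $\mathbb P(D=0)\ge1-\varepsilon_L$. If*
$$\liminf_{L\to\infty}\frac{a^2}{\eta\log M}>\Gamma,$$
*then $\varepsilon_L\to0$. In that case $\mathbb P(D=0)\to1$ for both rules, and Bonferroni has $\limsup\mathrm{FWER}\le\alpha$.*

**(c)** *Assume (Sep) and (Loc). There is a constant $C=C(d,\kappa,\rho)$ such that BH satisfies*
$$1-\mathrm{Power}\le Ce^{-\gamma^2a^2/(8\eta)}\qquad\text{whenever}\qquad a^2\ge32\,\eta\log\frac{2M}{\alpha N}.$$
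*Hence $\mathrm{Power}\to1$ if $a\to\infty$ and this condition eventually holds. In particular, this is so if $a\to\infty$ and $\liminf N/M>0$.*

**(d)** *Assume (Sep), and that BH has $\mathrm{Power}\to1$. Then BH has $\limsup\mathrm{FDR}\le\alpha$ in each of the following cases:*

1. *$N\to\infty$ and (Var) holds;*
2. *$\liminf N/M>0$ and $z$ is ergodic under translations of $\mathbb R^d$.*

**(e)** *There are a template, a space $\mathcal V$, a noise law and a constant $c_{\rm low}>0$ with the following properties. Hypotheses (Nd) and (Var) hold, and (Sep) implies (Loc) with $\rho=1$. Suppose that all $a_i=a>0$, that $N/M\to0$, and that*
$$\limsup_{L\to\infty}\frac{a^2}{\eta\log(M/N)}<c_{\rm low}.$$
*Then every sequence of possibly randomized procedures whose reports are pairwise at distance at least $R$ satisfies*
$$\inf_{\tau}\mathrm{Power}_\tau\le\sup_\tau\mathrm{FDR}_\tau+o(1).$$
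*Here $\tau$ ranges over the $N$-tuples in $Q_{L-B}$ satisfying (Sep). Thus $\limsup\sup_\tau\mathrm{FDR}_\tau\le\alpha$ forces $\limsup\inf_\tau\mathrm{Power}_\tau\le\alpha$.*

The constant $\Gamma$, the factor $32$ and the exponent in (c) are at least as good as those computed in the supplement of [1]. Our formula for $c_{\rm low}$ agrees with theirs.

## 3. The noise maximum: proof of (a)

We first record the routine regularity facts. Translation is continuous in $L^2$, so $X^g$ is continuous whenever $g\in L^2_{\rm loc}$. By Tonelli's theorem, $z\in L^2_{\rm loc}$ almost surely.

By Fubini's theorem, each coordinate of $X^z(t)$ is orthogonal in $L^2(\mathbb P)$ to every variable that is orthogonal to all the $z(s)$. It therefore lies in their closed linear span. So $X^z$ is a centered Gaussian field with continuous paths. It is stationary because its covariance, again by Fubini, is translation invariant.

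**Proof of (a).** By (Nd), some coordinate of $X^z(0)$ can be rescaled to a standard normal variable $\xi$. Write
$$X^z(t)=Y(t)+\xi\,\nu(t),\qquad \nu(t)=\mathbb E[\xi X^z(t)].$$
The field $Y$ is uncorrelated with $\xi$, hence independent of it. The function $\nu$ is continuous, since it equals $X^g$ for the bounded function $g(s)=\mathbb E[\xi z(s)]$. Also $\nu(0)\ne0$. So there are $b>0$ and an integer $n$ with $\|\nu\|^2\ge b$ on $K=Q_{R/n}$.

Condition on $Y$. Then $\max_KS^z=F(\xi)$, where
$$F(w)=\max_{t\in K}\|Y(t)+w\,\nu(t)\|^2 .$$
The function $F(w)-bw^2$ is a maximum of convex functions, so it is convex. Hence $F$ has a unique minimizer $w_0$. For $\zeta>0$, its slopes are at least $2b\zeta$ on $[w_0+\zeta,\infty)$ and at most $-2b\zeta$ on $(-\infty,w_0-\zeta]$.

On each of these half-lines $F$ has a Lipschitz inverse, which maps null sets to null sets. Letting $\zeta\downarrow0$, we see that $F^{-1}(E)$ is null for every Lebesgue-null Borel set $E$. Since $\xi$ has a density, $\mathbb P(\max_KS^z\in E)=0$.

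Finally, $Q_R$ is a union of $n^d$ translates of $K$, and $Z$ equals the maximum of $S^z$ over one of them. Stationarity and a union bound give $\mathbb P(Z\in E)=0$. ∎

**Calibration.** By (a), $p$ is continuous and $p(0)=1$. Hence, for $0<c<1$,
$$v\ge v_c\iff p(v)\le c,\qquad\qquad \mathbb EU(v_c)=Mc. \tag{1}$$
Reporting at level $c$ therefore means reporting the candidates with test value at most $c$. By the maximality of $k$, BH makes exactly $k$ reports, and they include all Bonferroni reports.

**Tails.** We use the Borell–TIS inequality [10, Theorem 2.1.1]. Let $G$ be the maximum of a continuous centered Gaussian process on a compact metric space, with variances at most $\sigma^2$. Then $\mathbb EG<\infty$ and
$$\mathbb P(G>\mathbb EG+w)\le e^{-w^2/(2\sigma^2)}\qquad(w\ge0).$$

Apply this to $\sqrt Z=\max\{\langle\omega,X^z(t)\rangle:t\in Q_R,\ \|\omega\|=1\}$. It shows that $\eta<\infty$, while (Nd) gives $\eta>0$. All the variances are at most $\mathbb ES^z(0)\le\eta$, and $\mathbb E\sqrt Z\le\sqrt\eta$. Consequently
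$$p(v)\le e^{-(\sqrt{v/\eta}-1)^2/2}\quad(v\ge\eta),\qquad\qquad p(v)\le2e^{-v/(4\eta)}\quad(v\ge0). \tag{2}$$
The second bound is trivial for $v\le\eta$. For $v\ge\eta$ it follows from the first, since $(w-1)^2\ge w^2/2-1$.

## 4. Two deterministic lemmas

Assume (Sep) in this section. We use only two properties of the greedy selection.

- **(G1)** Distinct candidates are at distance at least $R$.
- **(G2)** For every $q\in Q_L$, some candidate $t$ has $|t-q|<R$ and $S^y(t)\ge S^y(q)$. Indeed, take the candidate whose selection deletes $q$.

A half-open cube of side $jR$ contains at most $j^d$ points at mutual distance at least $R$. By (Sep), points in different detection cubes are more than $R$ apart. In particular, each cell contains at most one candidate, and $N\le M$. The support conditions give
$$X^{x_i}(t)=0\qquad\text{if }|t-\tau_i|\ge B. \tag{3}$$

Call a candidate *stray* if it lies in no detection cube. For $0<c\le1$, let $H(c)$ count the candidates with $p(S^z(t))\le c$. Then $H$ is nondecreasing, $H(1)\le M$, and $H(c)\le U(v_c)$ for $c<1$.

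**Lemma 1.** *If $t$ is stray and $|t-\tau_h|<B$, then $\Delta_h$ contains no candidate. Consequently, if $D_0\le D$ counts the detection cubes without a candidate, then reporting at level $c$ gives*
$$V\le H(c)+2^dD_0 . \tag{4}$$

*Proof.* Every point of $\Delta_h$ differs from $t$ and is at distance less than $B+\delta/2=R$ from it. So (G1) gives the first claim.

Every false report is stray. If it is at distance at least $B$ from every $\tau_h$, then $S^y=S^z$ there by (3), and $H(c)$ counts it. Otherwise it is at distance less than $B$ from the center of one of the $D_0$ empty cubes. Since $B<R$, at most $2^d$ candidates are that close to any given center. ∎

Now assume also (Loc) and $a>0$. Put $f=\|X^x\|$. By (3), only $x_i$ contributes to $f$ on $\Delta_i$. So $f(\tau_i)=a_i$, and Bessel's inequality gives $f\le b_i$ on $\Delta_i$. Rotations are unitary and preserve $\mathcal V$, so $a_i=b_i\|Pu_{\ell_i}\|$ and hence $b_i\le\kappa a_i$.

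Replace $q_i$ by $\tau_i$ if $f(\tau_i)>f(q_i)$; this preserves (Loc). The heights $f_i=f(q_i)$ now satisfy
$$a_i\le f_i\le\kappa a_i . \tag{5}$$
For $t\in\mathcal C_i$ we have $\rho a_i^2\le f_i^2-f(t)^2\le2f_i\,(f_i-f(t))$. Together with (5), this gives
$$f_i\ge f(t)+3\gamma a_i\qquad(t\in\mathcal C_i). \tag{6}$$

Put $\lambda=\gamma/\kappa$. Call object $i$

- *lost* if $\Delta_i$ contains no candidate with $S^y\ge a^2/4$;
- *noisy* if $\|X^z(t)\|>\gamma a_i$ for some $t\in Q_L$ with $|t-q_i|\le R$.

**Lemma 2.** *If $i$ is lost and not noisy, then some lost object $h$ has $|q_h-q_i|<2R$ and $f_h\ge(1+\lambda)f_i$.*

*Proof.* Take the candidate $t$ given by (G2) for $q=q_i$. Since $i$ is not noisy,
$$\|X^y(t)\|\ge\|X^y(q_i)\|\ge f_i-\gamma a_i\ge a/2,\qquad f(t)\ge f_i-2\gamma a_i .$$
As $i$ is lost, $t\notin\Delta_i$. As $|t-q_i|<R$, it lies in no other detection cube. So $t$ is stray.

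Let $h$ be the least index such that $h=i$ or $|t-\tau_h|<B$. Then $t\in\mathcal C_h$ and $a_h\ge a_i$. By (6) and (5),
$$f_h\ge f(t)+3\gamma a_i\ge f_i+\gamma a_i\ge(1+\lambda)f_i .$$
In particular $h\ne i$, so $|t-\tau_h|<B$. By Lemma 1, $h$ is lost. Finally, $|q_h-q_i|<\delta/2+B+R=2R$. ∎

## 5. Recovery and power: proofs of (b) and (c)

**Proof of (b).** If $a=0$, then $\varepsilon_L=M\ge1$ and the bounds for fixed $L$ are trivial. So let $a>0$.

By a union bound over the cells, the event $\{\max_{Q_L}S^z\le\gamma^2a^2\}$ has probability at least $1-Mp(\gamma^2a^2)=1-\varepsilon_L$. On this event no object is noisy. Then no object is lost, because a lost object of greatest height $f_i$ would contradict Lemma 2.

On the same event, (4) gives $V\le U(v_{\alpha/M})$ for Bonferroni. By (1), this count has mean $\alpha$. Markov's inequality yields $\mathrm{FWER}\le\alpha+\varepsilon_L$.

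If $\varepsilon_L\le\alpha$, then $p(a^2/4)\le p(\gamma^2a^2)\le\alpha/M$. Both rules then report every candidate with $S^y\ge a^2/4$, so $D=0$ on our event.

Finally, the liminf condition gives $\gamma^2a^2\ge2(1+\zeta)\eta\log M$ for some $\zeta>0$ and all large $L$. The first bound in (2) then gives $\varepsilon_L\le M^{-\zeta+o(1)}\to0$. ∎

**Proof of (c).** Put $A=2M/(\alpha N)\ge2$. The hypothesis $a^2\ge32\eta\log A$ implies $a^2\ge\eta$. With (2), it also implies
$$p(a^2/4)\le2A^{-2}\le A^{-1}=\frac{\alpha N}{2M}. \tag{7}$$

For $w>0$ define
$$\pi(w)=\max\{\mathbb P(i\text{ is lost}):f_i\ge w\},\qquad\max\emptyset=0.$$
Fix $i$ with $f_i\ge w$. The region in the definition of "noisy" is covered by $2^d$ translates of $Q_R$. So $i$ is noisy with probability at most $2^dp(\gamma^2a_i^2)$. By (5), $a_i^2\ge(a^2+w^2/\kappa^2)/2$. At most $4^d$ indices $h$ satisfy $|q_h-q_i|<2R$, and this set of indices is deterministic. Lemma 2, a union bound and (2) therefore give
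$$\pi(w)\le2^{d+1}e^{-(\gamma^2a^2+\lambda^2w^2)/(8\eta)}+4^d\,\pi\bigl((1+\lambda)w\bigr).$$

Iterate this from $w=a$. The iteration ends because $\pi(w)=0$ for large $w$. Using $a^2\ge\eta$, we obtain
$$\pi(a)\le\frac C2\,e^{-\gamma^2a^2/(8\eta)},\qquad C:=2^{d+2}\sum_{j\ge0}4^{dj}e^{-\lambda^2(1+\lambda)^{2j}/8}<\infty .$$

Let $J$ be the number of lost objects. Every $f_i\ge a$, so $\mathbb EJ\le N\pi(a)$.

Suppose $J\le N/2$. By (7), the other $N-J$ detection cubes each contain a candidate with test value at most $\alpha(N-J)/M$. So $k\ge N-J$, all these candidates are reported, and $D\le J$. If instead $J>N/2$, then $D\le N<2J$.

Thus $D\le2J$ always, and $1-\mathrm{Power}\le2\pi(a)$. ∎

## 6. False discovery rate: proof of (d)

Fix $\theta>1$. Let $\mathcal L$ be the set of levels $\theta^{-j}$, $j=0,1,\dots$, that are at least $\alpha N/(2M)$. Let $\mathcal E$ be the event
$$H(c)\le\theta Mc\qquad\text{for all }c\in\mathcal L .$$
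This inequality always holds at $c=1$.

Suppose that $\mathcal E$ holds and $D\le N/2$. The number of BH reports is then $k\ge N-D\ge N/2$. So some $c\in\mathcal L$ satisfies $\alpha k/M\le c\le\theta\alpha k/M$. By (4),
$$V\le H(c)+2^dD\le\theta^2\alpha k+2^dD,\qquad\text{and hence}\qquad \mathrm{FDP}\le\theta^2\alpha+2^{d+1}\frac DN .$$
The last bound is trivial when $D>N/2$. Taking expectations gives
$$\mathrm{FDR}\le\theta^2\alpha+2^{d+1}(1-\mathrm{Power})+\mathbb P(\mathcal E^c).$$
It now suffices to prove $\mathbb P(\mathcal E^c)\to0$ and then let $\theta\downarrow1$.

*Case 1.* Use $H(c)\le U(v_c)$, (1) and Chebyshev's inequality, and sum a geometric series:
$$\mathbb P(\mathcal E^c)\le\sum_{c\in\mathcal L}\frac{C_{\rm var}}{(\theta-1)^2Mc}\le\frac{2\theta\,C_{\rm var}}{(\theta-1)^3\alpha N}\longrightarrow0 .$$

*Case 2.* For large $L$, the set $\mathcal L$ lies in a fixed finite set. So it is enough to treat one fixed level $c<1$.

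Place an open cube of side $R$ around each candidate counted by $H(c)$. These cubes are disjoint by (G1), they lie in $Q_{L+R}$, and $Z(s)\ge v_c$ throughout each of them. Therefore
$$\frac{H(c)}M\le\frac1{MR^d}\int_{Q_{L+R}}\mathbf 1\{Z(s)\ge v_c\}\,ds .$$

The mean ergodic theorem for $\mathbb R^d$ [11] states that the averages, over growing cubes, of a bounded functional of the translates of an ergodic field converge in $L^2$ to its expectation. Since $MR^d\sim(L+R)^d$, the right side tends in probability to $\mathbb P(Z\ge v_c)=c$. Hence $\mathbb P(H(c)>\theta Mc)\to0$. ∎

## 7. The lower bound: proof of (e)

**The model.** Take a smooth radial $\phi\ge0$, supported in the Euclidean ball of radius $\delta/8$ and scaled so that $u=\phi*\phi$ has unit $L^2$ norm. Use $u$ as the only template, and let $\mathcal V=\operatorname{span}\{u\}$. This space is rotation invariant.

Since $\hat u=\hat\phi^{\,2}\ge0$, there is a centered stationary Gaussian field with
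$$\operatorname{Cov}(z(t),z(s))=u(t-s).$$
By Kolmogorov's criterion [11], a centered Gaussian field with $\mathbb E(z(t)-z(s))^2=O(|t-s|^2)$ has a continuous version. This applies because $u$ is smooth and even, and we use that version.

The field $X^z$ has covariance $u*u*u$. This is positive at $0$, which gives (Nd). It vanishes at distances at least $R$, so the noise maxima over two cells whose closures do not touch are independent. Each indicator in $U(v)$ is thus correlated with at most $3^d$ indicators, itself included. Each covariance is at most $\mathbb P(Z\ge v)=p(v)$. So (Var) holds with $C_{\rm var}=3^d$.

Finally, $X^x(t)=\sum_ib_i\,(u*u)(t-\tau_i)$, and the $i$th term vanishes outside $\Delta_i$. Under (Sep), it follows that $S^x(\tau_i)=b_i^2=a_i^2$ and that $S^x=0$ on $\mathcal C_i$. So (Loc) holds with $q_i=\tau_i$ and $\rho=1$.

Put $c_{\rm low}=1/(\eta\,u(0))$ and $\mu=a^2u(0)$. By hypothesis, there is $\theta\in(0,1/2)$ such that
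$$\mu\le(1-2\theta)\log(M/N)\qquad\text{for large }L. \tag{8}$$

Let $\Lambda=3R\,\mathbb Z^d\cap Q_{L-B}$ and $n=\#\Lambda$. Then $n\sim3^{-d}M$, so $n\ge2N$ for large $L$. Every $N$-element set $I\subset\Lambda$ satisfies (Sep). Write $\mathbb E_I$ for expectation when the signal is $x_I=a\sum_{s\in I}u(\cdot-s)$.

**A weighted count.** Suppose the procedure makes $k$ reports. For $s\in\Lambda$, define
$$\varphi_s=\frac{N}{\max(N,k)}\;\mathbf 1\{\text{some report }t\text{ has }|t-s|<\delta/2\}.$$
These statistics depend only on the reports. They satisfy $0\le\varphi_s\le1$ and $\sum_{s\in\Lambda}\varphi_s\le N$.

Since $\delta\le R$, each detection cube contains at most one report. So the number $W$ of true reports equals the number of detected objects, and $W\le\min(N,k)$. For $k\ge1$,
$$\frac WN-\mathrm{FDP}\le\frac WN(1-\mathrm{FDP})=\frac{W^2}{Nk}\le\frac W{\max(N,k)}=\frac1N\sum_{s\in I}\varphi_s . \tag{9}$$
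For $k=0$, both ends vanish. (The first inequality is a pathwise form of a step in [1, Lemma S3.2].)

**Moving one object.** Write $\operatorname{avg}$ for the uniform average over triples $(I,s,s')$ with $\#I=N$, $s\in I$ and $s'\in\Lambda\setminus I$. Let $I'=(I\setminus\{s\})\cup\{s'\}$. The map $(I,s,s')\mapsto(I',s',s)$ permutes these triples. Therefore
$$\operatorname{avg}\mathbb E_{I'}\varphi_s=\operatorname{avg}\mathbb E_I\varphi_{s'}\le\frac N{n-N}. \tag{10}$$

Fix a triple, and let $\xi=a\,(z(s)-z(s'))$. This has variance $2\mu$. For every finite linear combination $G$ of values of $z$,
$$\mathbb E\bigl[e^{\xi-\mu}e^{G}\bigr]=\exp\bigl(\operatorname{Cov}(\xi,G)+\tfrac12\operatorname{Var}G\bigr).$$
So reweighting by $e^{\xi-\mu}$ leaves $z$ Gaussian with the same covariance, and shifts its mean by
$$\operatorname{Cov}(\xi,z(t))=x_I(t)-x_{I'}(t).$$
This is the elementary case of the Cameron–Martin formula. Any independent randomization used by the procedure is unaffected.

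Apply Hölder's inequality with exponents $1/(1-\theta)$ and $1/\theta$, and use $\varphi_s^{1/\theta}\le\varphi_s$:
$$\mathbb E_I\varphi_s=\mathbb E_{I'}\bigl[e^{\xi-\mu}\varphi_s\bigr]\le\bigl(e^{\mu/(1-\theta)}\,\mathbb E_{I'}\varphi_s\bigr)^\theta .$$
Now combine (9), Jensen's inequality and (10):
$$\operatorname{avg}\,(\mathrm{Power}_I-\mathrm{FDR}_I)\le\operatorname{avg}\mathbb E_I\varphi_s\le\Bigl(e^{\mu/(1-\theta)}\frac N{n-N}\Bigr)^\theta .$$
By (8), the quantity in the last parentheses is $O\bigl((N/M)^{\theta/(1-\theta)}\bigr)$, which tends to $0$. The left side is at least $\inf_\tau\mathrm{Power}_\tau-\sup_\tau\mathrm{FDR}_\tau$. This proves (e) and completes the proof of the theorem. ∎

**Remark.** In (a)–(d), rotation invariance was used only to obtain $\|x_i\|\le\kappa a_i$. If each $x_i(\tau_i+\cdot)$ lies in $\mathcal V$, this holds with $\kappa=1$ for any $\mathcal V$. No step needs $d\ge2$. The same proof therefore gives the extension in [1] to the linear subspace model of [2], including $d=1$. The separate question of how to choose $\mathcal V$ [1, Section 4] is not treated here.
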